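\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\ba}{\bm\alpha}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{\bf Well approximable points on $C^2$ manifolds:\\ a short proof via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be a $C^2$ submanifold of $\R^n$ of codimension $m$ and let $\frac1n\le\tau<\frac1m$. Beresnevich, Lee, Vaughan and Velani proved that the $\tau$-approximable points of $\cM$ have full Hausdorff $s$-measure for $s=\frac{n+1}{\tau+1}-m$, and they extended this to general approximating functions. We give a short proof of their general theorem, including both endpoints. It quotes only Minkowski's linear forms theorem, Baire's category theorem and Lebesgue's differentiation theorem. The Mass Transference Principle, and the Cantor set construction behind it, are replaced by a direct argument showing that any cover of the approximable points with finite $s$-volume already covers almost all of the manifold.
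\end{abstract}

\section{Introduction}

Let $n\in\N$ and write $|\cdot|$ for the supremum norm. By an \emph{approximating function} we mean a monotonic function $\psi:\N\to(0,\infty)$. A point $\vv y\in\R^n$ is \emph{$\psi$-approximable} if the inequality
\[
|q\vv y-\vv p|<\psi(q)
\]
has infinitely many solutions $(\vv p,q)\in\Z^n\times\N$. The set of such points is denoted by $\cS_n(\psi)$, or by $\cS_n(\tau)$ when $\psi(q)=q^{-\tau}$. Dirichlet's theorem gives $\cS_n(\frac1n)=\R^n$. For larger $\tau$, the Jarn\'ik--Besicovitch theorem says that $\cS_n(\tau)$ has Hausdorff dimension $\frac{n+1}{\tau+1}$.

When $\tau$ is not too large, one expects intersection with a submanifold of codimension $m$ to lower this dimension by $m$. This was confirmed for non-degenerate planar curves in \cite{BDV}, and the expected lower bound was obtained for analytic non-degenerate manifolds in \cite{B12}. Beresnevich, Lee, Vaughan \& Velani then found that the lower bound requires no curvature at all.

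\begin{thm}[{\cite[Theorem 1]{BLLV}}]\label{power}
Suppose that $\cM\subset\R^n$ is a $C^2$ submanifold of codimension $m$ and that $\frac1n\le\tau<\frac1m$. Put
\begin{equation}\label{s}
s:=\frac{n+1}{\tau+1}-m\,.
\end{equation}
Then $\cH^s(\cS_n(\tau)\cap\cM)=\cH^s(\cM)$, and hence $\dim\cS_n(\tau)\cap\cM\ge s$.
\end{thm}

The purpose of this note is to give a simpler proof of this result and of its extension to general $\psi$. The extension is the main theorem of \cite{BLLV} and is stated as Theorem~\ref{main} below.

The proof in \cite{BLLV} has three stages. Minkowski's theorem, applied along a tangent plane, produces rational points close to $\cM$. A lemma on rescaling $\limsup$ sets adjusts the constants. Finally, the Mass Transference Principle of Beresnevich \& Velani \cite{BV} converts Lebesgue measure into Hausdorff measure. The later work on weighted approximation \cite{BLW,AW} likewise combines a Dirichlet type theorem with a quoted transference principle.

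Much of the difficulty therefore lies in that principle, which was first proved by building a Cantor set and a measure on it. Shorter proofs have since been found. Hussain \& Simmons \cite{HS} select disjoint balls by a Vitali type argument, define a weighted tree of balls recursively, and apply the mass distribution principle. Eriksson-Bique \cite{EB} deduces the principle from a general bound for the Hausdorff content of $\limsup$ sets, and He \cite{He} deduces it from content bounds and the large intersection property. These arguments all apply in metric spaces far more general than $\R^n$.

Here we select no balls, construct no Cantor set and estimate no content. We take an arbitrary cover of the approximable points and examine the set that it misses. Baire's theorem reduces the condition `for infinitely many $q$' to membership of a single open set. One application of Lebesgue's differentiation theorem then shows that the missed set is null. This argument, given in \S\ref{ingredients}, is the contribution of the note. It is insensitive to constants, so the rescaling stage disappears too. The use of Minkowski's theorem along a tangent plane is taken from \cite{BLLV}, and what we need of it is proved in \S\ref{dirichlet}.

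\section{The main ingredients}\label{ingredients}

All balls are open and taken in the supremum norm. Thus $B(\vv x,r)\subset\R^d$ is a cube of side $\ell=2r$, its diameter is $\ell$, and its Lebesgue measure $\lambda(B(\vv x,r))$ is $\ell^d$. A \emph{$\rho$-cover} of a set $X$ is a countable cover of $X$ by balls of diameters $\ell_j\le\rho$, and we call $\sum_j\ell_j^s$ its \emph{$s$-volume}. The Hausdorff measure $\cH^s(X)$ is the limit, as $\rho\to0$, of the infimum of the $s$-volumes of the $\rho$-covers of $X$. With this normalisation $\cH^d=\lambda$ on $\R^d$. The other usual definitions change $\cH^s$ by a bounded factor, which affects none of our conclusions. We write $A\ll B$ when $A/B$ is bounded above.

Three classical theorems will be used.

\begin{itemize}
\item \emph{Minkowski.} Let $L_0,\dots,L_n$ be real linear forms in $n+1$ variables with determinant $\pm1$, and let $A_0,\dots,A_n$ be positive numbers with product $1$. Then some non-zero integer point satisfies $|L_0|\le A_0$ and $|L_i|<A_i$ for $1\le i\le n$.

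\item \emph{Baire.} If a non-empty locally compact metric space is a countable union of closed sets, then one of these sets has non-empty interior.

\item \emph{Lebesgue.} If $F$ is integrable on $\R^d$, then for almost every $\ba$ the mean of $F$ over $B(\ba,R)$ tends to $F(\ba)$ as $R\to0$.
\end{itemize}

The last two give the statement that takes the place of mass transference.

\begin{thm}\label{cover}
Let $\cU$ be a ball in $\R^d$, let $0<s\le d$, and let $G_1,G_2,\dots$ be open subsets of $\cU$. Suppose that for every $N$ and almost every $\ba\in\cU$
\begin{equation}\label{thick}
\limsup_{R\to0}\ \frac{\lambda\big(G_N\cap B(\ba,R)\big)^{s/d}}{R^d}>0\,.
\end{equation}
Then $W:=\bigcap_N G_N$ satisfies $\cH^s(W)=\infty$ if $s<d$, and $\lambda(\cU\setminus W)=0$ if $s=d$.
\end{thm}

\begin{proof}
Let $\rho\le1$ and let $\{D_j\}$ be any $\rho$-cover of $W$ whose diameters $\ell_j$ satisfy $\sum_j\ell_j^s<\infty$. Put $D:=\bigcup_jD_j$. It is enough to show that
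\begin{equation}\label{goal}
\lambda(\cU\setminus D)=0\,.
\end{equation}
Indeed, every $\rho$-cover of $W$ will then have $\sum_j\ell_j^s\ge\rho^{s-d}\sum_j\ell_j^d\ge\rho^{s-d}\lambda(\cU)$, and both conclusions follow on letting $\rho\to0$. Suppose that \eqref{goal} fails.

\medskip
\noindent\emph{Step 1: category.} Let $O$ be the union of all open sets $V\subset\cU$ with $\lambda(V\setminus D)=0$. Countably many of them have the same union, so $\lambda(O\setminus D)=0$. Hence $K:=\cU\setminus O$ is non-empty. It is closed in $\cU$, and so locally compact. Since $W\subset D\cap\cU\subset O$, the set $K$ is the union of its closed subsets $K\setminus G_N$. By Baire's theorem there are an index $N$ and an open set $V\subset\cU$ with $\emptyset\ne V\cap K\subset K\setminus G_N$. In other words, $V\not\subset O$ but $V\cap G_N\subset O$. Therefore
\begin{equation}\label{V}
\lambda(V\setminus D)>0\qquad\text{and}\qquad\lambda\big((V\cap G_N)\setminus D\big)=0\,.
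\end{equation}

\noindent\emph{Step 2: differentiation.} Consider the weighted sum of indicator functions
\[
F:=\sum_j\ell_j^{\,s-d}\,\chi_{D_j}\,.
\]
We have $\int F=\sum_j\ell_j^s<\infty$. Also $F\ge1$ on $D$ and $F=0$ off $D$. By Lebesgue's theorem and the first part of \eqref{V}, we can fix a point $\ba\in V\setminus D$ at which \eqref{thick} holds and
\[
\int_{B(\ba,2R)}F=o(R^d)\qquad\text{as }R\to0\,.
\]
Let $R$ be so small that this integral is less than $R^d$ and $B(\ba,R)\subset V$. Let $I$ be the set of $j$ for which $D_j$ meets $B(\ba,R)$. If $j\in I$ then $\ell_j\le R$, because otherwise $D_j\cap B(\ba,2R)$ would contain a cube of side $R$, on which $F\ge1$. Thus $D_j\subset B(\ba,2R)$ for all $j\in I$. By the second part of \eqref{V}, these balls cover almost all of $G_N\cap B(\ba,R)$. Since $s/d\le1$, we obtain
\[
\lambda\big(G_N\cap B(\ba,R)\big)^{s/d}
\le\Big(\sum_{j\in I}\ell_j^d\Big)^{s/d}
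\le\sum_{j\in I}\ell_j^s
\le\int_{B(\ba,2R)}F=o(R^d)\,.
\]
This contradicts \eqref{thick}.
\end{proof}

Condition \eqref{thick} can be checked with one ball at a time. It holds at $\ba$ as soon as
\begin{equation}\label{balls}
G_N\text{ contains a sequence of balls }B(\vv y,r)\text{ with }r\to0\text{ and }|\ba-\vv y|\ll r^{s/d}.
\end{equation}
To see this, put $R:=|\ba-\vv y|+r$. Then $R\ll r^{s/d}\to0$ and $B(\vv y,r)\subset B(\ba,R)$, so that
\[
R^d\ll(2r)^s\le\lambda\big(G_N\cap B(\ba,R)\big)^{s/d}.
\]

As an illustration, take $d=n$, $\psi(q)=\kappa q^{-\tau}$ with $\kappa>0$ and $\tau\ge\frac1n$, and $s=\frac{n+1}{\tau+1}$. Let $G_N$ be the part of $\cU$ covered by the balls $B(\vv p/q,\kappa q^{-1-\tau})$ with $q\ge N$. Since $(1+\tau)s/n=1+\frac1n$, Dirichlet's theorem gives \eqref{balls} at every point of $\cU$. So Theorem~\ref{cover} yields $\cH^s(\cS_n(\psi)\cap\cU)=\cH^s(\cU)$, which contains the lower bound in the Jarn\'ik--Besicovitch theorem.

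\begin{rem}
By \eqref{balls}, Theorem~\ref{cover} implies the Mass Transference Principle for $\cH^s$ in $\R^d$ with $0<s\le d$. We claim no novelty for its statement, which is a variant of the known principles `from balls to open sets' \cite{KR,Zh,EB,He}. We have not seen the above proof elsewhere, but several of its features have precedents. Working with a countable intersection of large open sets is the point of view of Falconer \cite{Fal}. Mass proportional to $\ell^s$ is spread evenly over balls of diameter $\ell$ in \cite{HS}, although there the balls belong to the $\limsup$ set's defining sequence and not to a cover. The estimate in Step~2 amounts to saying that $\ba$ is a \emph{superdensity} point of the complement of $D$; see \cite{Del} for that notion.
\end{rem}

\section{General approximating functions}

We now state the theorem in the form in which it will be proved.

\begin{thm}[{\cite[Theorem 3]{BLLV}}]\label{main}
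Suppose that $\cM\subset\R^n$ is a $C^2$ submanifold of codimension $m$ and that $\frac1n\le\tau\le\frac1m$. Let $\psi$ be an approximating function with
\begin{equation}\label{large}
\limsup_{Q\to\infty}Q^{1/m}\psi(Q)=\infty
\end{equation}
and
\begin{equation}\label{kappa}
\kappa:=\inf_{Q\in\N}Q^\tau\psi(Q)>0\,.
\end{equation}
Then, with $s$ as in \eqref{s},
\[
\cH^s(\cS_n(\psi)\cap\cM)=\cH^s(\cM)\qquad\text{and}\qquad\dim\cS_n(\psi)\cap\cM\ge s\,.
\]
\end{thm}

Theorem~\ref{power} is the case $\psi(q)=q^{-\tau}$ with $\tau<\frac1m$.

Replacing $\psi$ by $\min\{\psi,\psi(1),1\}$ preserves both hypotheses, possibly with a smaller $\kappa$, and can only shrink $\cS_n(\psi)$. We therefore assume from now on that $\psi$ is non-increasing and $\psi\le1$. By Remark~\ref{extreme} below, we may also assume that $m\ge1$ and $d:=n-m\ge1$. The range of $\tau$ then gives
\begin{equation}\label{exponents}
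\tau\le1\,,\qquad(1+\tau)s=d+1-m\tau\,,\qquad0<s\le d\,.
\end{equation}

\begin{rem}\label{extreme}
If $m=0$ is allowed, with $\frac1m=\infty$ and \eqref{large} omitted, then $\cM$ is open and the theorem follows from the illustration in \S\ref{ingredients}. If $m=n$ then $s=0$, and in fact $\cS_n(\psi)=\R^n$. Indeed, rational points always lie in $\cS_n(\psi)$, so let $\vv y\notin\Q^n$. For each of the infinitely many $Q$ with $Q^{1/n}\psi(Q)\ge1$, Minkowski's theorem gives $(\vv p,q)$ with $1\le q\le Q$ and $|q\vv y-\vv p|<Q^{-1/n}\le\psi(q)$. Since $\vv y\notin\Q^n$, these $q$ tend to infinity with $Q$.
\end{rem}

\section{A Dirichlet type lemma}\label{dirichlet}

Permuting the coordinates does not change $\cS_n(\psi)$. Up to such permutations, $\cM$ is a countable union of patches
\begin{equation}\label{patch}
\{(\vv x,\vv f(\vv x)):\vv x\in\cU\}\,,
\end{equation}
where $\cU$ is a ball in $\R^d$ and $\vv f:\cU\to\R^m$ is $C^2$ with bounded first and second derivatives. Fix one patch. By Taylor's theorem there is $C\ge1$ such that
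\begin{equation}\label{taylor}
|\vv f'(\ba)\vv h|\le C|\vv h|\qquad\text{and}\qquad
|\vv f(\vv x)-\vv f(\ba)-\vv f'(\ba)(\vv x-\ba)|\le C|\vv x-\ba|^2
\end{equation}
for all $\ba,\vv x\in\cU$ and $\vv h\in\R^d$.

Let $G_N$ be the set of $\vv x\in\cU$ such that
\[
|q\vv x-\vv a|<\psi(q)\qquad\text{and}\qquad|q\vv f(\vv x)-\vv b|<\psi(q)
\]
for some integer $q\ge N$ and some $(\vv a,\vv b)\in\Z^d\times\Z^m$. These sets are open, they decrease with $N$, and
\begin{equation}\label{W}
\bigcap_NG_N=\{\vv x\in\cU:(\vv x,\vv f(\vv x))\in\cS_n(\psi)\}\,.
\end{equation}
The next lemma supplies the balls needed in \eqref{balls}. The linear forms in its proof are those of \cite[\S4]{BLLV}.

\begin{lem}\label{dir}
Put $r_q:=\frac{\kappa}{4C}\,q^{-1-\tau}$. For every $\ba\in\cU\setminus\Q^d$ there is a sequence of pairs $(\vv a,q)\in\Z^d\times\N$ with $q\to\infty$ such that
\[
|\ba-\vv a/q|\ll r_q^{s/d}\qquad\text{and}\qquad B(\vv a/q,r_q)\subset G_q\,.
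\]
\end{lem}

\begin{proof}
Write $J:=\vv f'(\ba)$, and for $Q\in\N$ define $\delta>0$ by $Q\,\delta^d\,(\psi(Q)/2)^m=1$. By \eqref{large}, we may let $Q$ run through a sequence along which $\delta<1$ and $\delta\to0$. All limits below are taken along this sequence. Consider the system
\begin{equation}\label{mink}
|q|\le Q\,,\qquad|\vv a-q\ba|<\delta\,,\qquad|\vv b-q\vv f(\ba)-J(\vv a-q\ba)|<\tfrac12\psi(Q)\,.
\end{equation}
In the variables $(q,\vv a,\vv b)$ its matrix is triangular with ones on the diagonal, so Minkowski's theorem gives a non-zero integer solution. If $q$ were $0$, we would get $\vv a=\vv0$ and then $\vv b=\vv0$. Changing signs if necessary, we may thus take $q\ge1$. Moreover $q\to\infty$, since $\delta\to0$ while each fixed multiple $q\ba$ is at a positive distance from $\Z^d$.

The first assertion follows from \eqref{kappa}, \eqref{exponents} and $m\tau\le1$:
\[
|\ba-\vv a/q|^d<\delta^dq^{-d}\le(2/\kappa)^mQ^{m\tau-1}q^{-d}\le(2/\kappa)^mq^{m\tau-1-d}\ll r_q^s\,.
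\]

For the second, let $\vv x\in B(\vv a/q,r_q)$. Then
\[
|q\vv x-\vv a|<qr_q\le\frac{\psi(q)}{4C}\qquad\text{and}\qquad
q|\vv x-\ba|<\varepsilon:=\delta+qr_q\,.
\]
Here $\varepsilon$ does not depend on $\vv x$, and $\varepsilon\to0$. After discarding finitely many $Q$, we have $B(\ba,\varepsilon)\subset\cU$ and $C\varepsilon^2\le\kappa/4$. In particular $\vv x\in\cU$, and
\[
q\vv f(\vv x)-\vv b
=q\big[\vv f(\vv x)-\vv f(\ba)-J(\vv x-\ba)\big]+J(q\vv x-\vv a)-\big[\vv b-q\vv f(\ba)-J(\vv a-q\ba)\big].
\]
Estimating the three terms by \eqref{taylor} and \eqref{mink} gives
\begin{equation}\label{three}
|q\vv f(\vv x)-\vv b|<\frac{C\varepsilon^2}{q}+\frac{\psi(q)}4+\frac{\psi(Q)}2\le\psi(q)\,,
\end{equation}
because $\kappa/q\le\kappa q^{-\tau}\le\psi(q)$ and $\psi(Q)\le\psi(q)$. Hence $\vv x\in G_q$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Consider a patch \eqref{patch} and its sets $G_N$. Since $G_q\subset G_N$ for $q\ge N$, Lemma~\ref{dir} shows that \eqref{balls} holds for every $N$ and every $\ba\in\cU\setminus\Q^d$. So Theorem~\ref{cover} applies to the set \eqref{W}. Its conclusion passes to the patch, because the map $\vv x\mapsto(\vv x,\vv f(\vv x))$ is bi-Lipschitz on $\cU$.

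If $s<d$, a single patch gives $\cH^s(\cS_n(\psi)\cap\cM)=\infty$. If $s=d$, then $\cH^d$-almost every point of every patch, and hence of $\cM$, lies in $\cS_n(\psi)$. In both cases
\[
\cH^s(\cS_n(\psi)\cap\cM)=\cH^s(\cM)>0\,,
\]
and the bound for the dimension follows. \qed

\section{Concluding comments}

Second derivatives were used only to bound the first term in \eqref{three}. If the exponent $2$ in \eqref{taylor} is lowered to $1+\tau$, that term becomes $C\varepsilon^{1+\tau}q^{-\tau}$, which is again eventually at most $\psi(q)/4$. The same proof therefore gives Theorem~\ref{main} for every $C^1$ submanifold of positive codimension whose graphing functions have $\tau$-H\"older first derivatives.

The argument is by contradiction, so unlike the Cantor set method it exhibits no measure supported on the approximable points. Like the proof in \cite{BLLV}, it does not give the divergence theorems of Jarn\'ik type that are known for non-degenerate manifolds \cite{BDV,B12}. It suggests two questions.

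\medskip
\noindent\emph{Problem 1.} For given $n$, $m$ and $\tau$, how small can the H\"older exponent of the first derivatives be without Theorem~\ref{power} failing?

\medskip
\noindent\emph{Problem 2.} Can the weighted bounds of \cite{BLW,AW} be proved in the same way, by differentiating over rectangles in Step~2?

\end{document}
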